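\documentclass[10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\title{A short proof of the Erd\H{o}s--Hajnal conjecture for $P_5$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Erd\H{o}s--Hajnal conjecture predicts that excluding any fixed induced subgraph forces a clique or an independent set of polynomial size. For the five-vertex path $P_5$, Blanco and Buci\'c proved a bound of $2^{\Omega((\log n)^{2/3})}$, and Nguyen, Scott and Seymour later proved the conjecture itself. We give a short, self-contained proof of both results, with an explicit exponent: every $P_5$-free graph on $n$ vertices has a clique or an independent set of size at least $n^{1/16}$. The argument is a double count over a greedy partition into cliques.
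\end{abstract}

\section{Introduction}

A set of vertices in a graph $G$ is \emph{homogeneous} if it is a clique or an independent set. We write $\omega(G)$ and $\alpha(G)$ for the clique and independence numbers, and $\hom(G)$ for the larger of the two. Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present, and \emph{anti-complete} if none is. In either case they form a \emph{pure pair}. A graph is \emph{$H$-free} if it has no induced copy of $H$.

Erd\H{o}s and Hajnal \cite{EH77,EH89} proposed the following.

\begin{conj}\label{conj:EH}
To every graph $H$ corresponds a constant $c>0$ such that $\hom(G)\ge n^{c}$ whenever $G$ is $H$-free and has $n$ vertices.
\end{conj}

They proved the bound $2^{\Omega(\sqrt{\log n})}$ for every $H$, which Buci\'c, Nguyen, Scott and Seymour \cite{BNSS} improved to $2^{\Omega(\sqrt{\log n\log\log n})}$. The substitution theorem of Alon, Pach and Solymosi \cite{APS}, together with the solutions for the bull \cite{CS} and for $C_5$ \cite{CSSS}, left the path $P_5$ and its complement as the only open cases on five vertices. Blanco and Buci\'c \cite{BB} were the first to raise the power of $\log n$ in this case.

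\begin{thm}[Blanco and Buci\'c]\label{thm:BB}
If $G$ is a $P_5$-free graph on $n$ vertices, then $\hom(G)\ge 2^{\Omega((\log n)^{2/3})}$.
\end{thm}

Their proof is a long structural analysis of the graph around a largest anti-complete pair. Several stronger results have appeared since. Nguyen, Scott and Seymour \cite{NSS5} obtained $2^{(\log n)^{1-o(1)}}$ for every path, by repeatedly applying a transference theorem that turns blockades (sequences of large disjoint vertex sets) into very sparse or very dense subgraphs. They also proved Conjecture~\ref{conj:EH} for $P_5$ \cite{NSS7}, using R\"odl's theorem \cite{Rodl}, the comb lemma of \cite{CSSS} and two rounds of iterative sparsification. Recently Huang, Zhou and Zhou \cite{HZZ} and Nguyen \cite{Npaths} independently proved the conjecture for all paths, again with these tools. A further independent proof is reported in \cite{Npaths}.

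We prove the following without any of this machinery, and without relying on any earlier result.

\begin{thm}\label{thm:main}
If $G$ is a $P_5$-free graph on $n$ vertices, then $\alpha(G)\,\omega(G)\ge n^{1/8}$.
\end{thm}

It follows that $\hom(G)\ge n^{1/16}\ge 2^{(\log n)^{2/3}/16}$. This gives Theorem~\ref{thm:BB}, with the same constant as in \cite{BB}, as well as Conjecture~\ref{conj:EH} for $P_5$.

The idea is as follows. In a smallest counterexample, no clique can have too many common neighbours. Now take a set $A$ of non-neighbours of a vertex $v$ and partition it by repeatedly removing a maximum clique. Since the graph is $P_5$-free, the vertices of $A$ that are not adjacent to a given neighbour $u$ of $v$ split into modules of $A$. The greedy partition spends few cliques on each module, so if these modules are small then $u$ is complete to most of the cliques. Comparing the two facts gives a single inequality, and two applications of it finish the proof.

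Several ingredients are known. Working with a smallest counterexample to $\alpha\omega\ge n^{c}$, and with a vertex of extreme degree in it, follows Chudnovsky, Scott, Seymour and Spirkl \cite{CSSS}. The configuration in Lemma~\ref{lem:module} is standard, and is used in \cite{BB,NSS7,Nchi}. The closest argument we know of is in the work of Chen, Wu and Xu \cite{CWX} on colouring $(P_5,C_5)$-free graphs. They state Lemma~\ref{lem:module} in terms of modules, and they pass to a minimal large module of a non-neighbourhood, as we do in our last step (see their Lemmas 3.5 and 3.8). The step that we believe to be new is Lemma~\ref{lem:partition}, together with its use in a double count.

\medskip
\noindent\textbf{Notation.}
Graphs are finite and simple, and $\log$ is the binary logarithm. We identify a vertex set $X$ with the subgraph it induces, and so speak of $\alpha(X)$, $\omega(X)$ and the components of $X$. The set of neighbours of $u$ is $N(u)$, and $u\notin N(u)$. A vertex $u$ is \emph{complete} to $X$ if $X\subseteq N(u)$. In particular, no vertex is complete to a set containing it.

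\section{Finding a good partition into cliques}\label{sec:partition}

A \emph{module} of a vertex set $A$ is a non-empty set $X\subseteq A$ such that each vertex of $A\setminus X$ is adjacent to all of $X$ or to none of $X$. A non-empty set is a module of itself, and a module of a module of $A$ is a module of $A$.

We call a vertex $u$ \emph{anchored} for $A$ if it has a neighbour $v$ with $N(v)\cap A=\emptyset$. Here $v$ is allowed to lie in $A$, whereas $u$ necessarily lies outside $A$. The following lemma is the only place where the excluded path plays a role.

\begin{lem}\label{lem:module}
If $G$ is $P_5$-free and $u$ is anchored for $A$, then every component of $A\setminus N(u)$ is a module of $A$.
\end{lem}

\begin{proof}
Let $X$ be such a component, and suppose that $w\in A\setminus X$ has both a neighbour and a non-neighbour in $X$. Since $X$ is connected, it contains an edge $xy$ with $w$ adjacent to $x$ but not to $y$. Since $X$ is a component of $A\setminus N(u)$, we have $w\in N(u)$. Let $v$ be a neighbour of $u$ with no neighbour in $A$. Each of $w,x,y$ has a neighbour in $A$, and so differs from $v$. Hence $vuwxy$ is an induced $P_5$, a contradiction.
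\end{proof}

For a vertex set $A$ and a vertex $u$, define
\[
s_A(u)=\begin{cases}
\text{the largest size of a component of } A\setminus N(u) & \text{if $u$ is anchored for $A$,}\\
|A| & \text{otherwise,}
\end{cases}
\]
where the first value is $0$ if $A\subseteq N(u)$. Note that $s_A(u)\le |A|$ in both cases.

The next lemma is the heart of the proof. Its hypothesis on $A$ will come from induction, and the weighting in its proof is the classical one for greedy covers \cite{Lovasz}. Colourings that use few colours on every module were studied, for a different purpose, in \cite{modular}.

\begin{lem}\label{lem:partition}
Let $G$ be $P_5$-free, and let $A$ be a non-empty vertex set such that $\alpha(X)\omega(X)\ge|X|^{1/8}$ for all $X\subseteq A$. Then $A$ can be partitioned into cliques so that each vertex $u$ of $G$ is complete to all but at most $\frac87\,\alpha(G)\,s_A(u)^{7/8}$ of them.
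\end{lem}

\begin{proof}
Put $A_1=A$. As long as $A_j$ is non-empty, let $K_j$ be a maximum clique of $A_j$ and put $A_{j+1}=A_j\setminus K_j$.

\begin{claim}\label{cl:greedy}
Every module $X$ of $A$ meets at most $\frac87\,\alpha(X)|X|^{7/8}$ of the cliques $K_j$.
\end{claim}

\begin{proof}
Suppose that $K_j$ meets $X$. Every vertex of $K_j\setminus X$ then has a neighbour in $X$, and so is complete to $X$. Replacing $K_j\cap X$ by any clique of $A_j\cap X$ therefore gives another clique of $A_j$. As $K_j$ is maximum,
\[
|K_j\cap X|=\omega(A_j\cap X)\ge \frac{|A_j\cap X|^{1/8}}{\alpha(X)}.
\]
List $X$ as $x_1,\dots,x_{|X|}$, with vertices that are removed later coming first. If $x_i\in K_j$, give $x_i$ the weight $1/|K_j\cap X|$. In this case $x_1,\dots,x_i\in A_j$, so the weight is at most $\alpha(X)\,i^{-1/8}$. The number of cliques meeting $X$ equals the total weight, which is at most
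\[
\alpha(X)\sum_{i=1}^{|X|}i^{-1/8}\le\alpha(X)\int_0^{|X|}z^{-1/8}\,dz=\tfrac87\,\alpha(X)|X|^{7/8}.\qedhere
\]
\end{proof}

If $u$ is not anchored for $A$, the desired bound is Claim~\ref{cl:greedy} with $X=A$. If $u$ is anchored, let $X_1,\dots,X_k$ be the components of $A\setminus N(u)$, which are modules of $A$ by Lemma~\ref{lem:module}. They are pairwise anti-complete, so $\sum_i\alpha(X_i)\le\alpha(G)$. Any clique $K_j$ to which $u$ is not complete meets some $X_i$. Hence the number of such cliques is at most
\[
\sum_{i=1}^k\tfrac87\,\alpha(X_i)|X_i|^{7/8}\le\tfrac87\,\alpha(G)\,s_A(u)^{7/8}.\qedhere
\]
\end{proof}

\section{Finding a homogeneous set of polynomial size}\label{sec:main}

\subsection{Preliminaries}

Lemma~\ref{lem:partition} produces cliques with many common neighbours. We will play it against an easy bound in the other direction. Call a non-empty vertex set $T$ \emph{tight} if $|R|/\omega(R)\le|T|/\omega(T)$ for all non-empty $R\subseteq T$. (The largest such ratio is the Hall ratio of the complement; see \cite{Nfrac} for another use of Hall ratios in $P_5$-free graphs.)

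\begin{lem}\label{lem:tight}
If $T$ is tight and $K\subseteq T$ is a clique, then at least $|K|\,|T|/\omega(T)$ vertices of $T$ are not complete to $K$.
\end{lem}

\begin{proof}
Let $R$ be the set of vertices of $T$ that are complete to $K$. Then $\omega(R)\le\omega(T)-|K|$, and so
\[
|R|\le \omega(R)\frac{|T|}{\omega(T)}\le|T|-|K|\frac{|T|}{\omega(T)}.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a counterexample with as few vertices as possible. Write $V=V(G)$, $n=|V|$, $\alpha=\alpha(G)$ and $\omega=\omega(G)$, so that $\alpha\omega<n^{1/8}$. Clearly $n\ge2$, so $\alpha\omega\ge2$ and hence $t:=n/256>1$.

By minimality, every $X\subsetneq V$ satisfies $\alpha(X)\omega(X)\ge|X|^{1/8}\ge(|X|/n)^{1/8}\alpha\omega$. Since $\alpha(X)\le\alpha$ and $\omega(X)\le\omega$, this gives
\begin{equation}\label{eq:min}
\alpha(X)\ge(|X|/n)^{1/8}\,\alpha\qquad\text{and}\qquad\omega(X)\ge(|X|/n)^{1/8}\,\omega .
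\end{equation}
In particular $\omega(X)\ge|X|\,\omega/n$, so $V$ is tight.

Minimality also lets us apply Lemma~\ref{lem:partition} to any non-empty $A\subsetneq V$. Let $T\supseteq A$ be tight, and count the pairs $(u,K)$ in which $K$ is a clique of the resulting partition and $u\in T$ is not complete to $K$. Lemma~\ref{lem:tight} bounds their number from below and Lemma~\ref{lem:partition} bounds it from above. We obtain the key inequality
\begin{equation}\label{eq:key}
\frac{|T|}{\omega(T)}\,|A|\le\frac87\,\alpha\sum_{u\in T}s_A(u)^{7/8}.
\end{equation}

Our first claim is the usual bound on pure pairs in a smallest counterexample, as in \cite{CSSS,BB}.

\begin{claim}\label{cl:pure}
In every pure pair, one of the two sets has at most $t$ vertices.
\end{claim}

\begin{proof}
If $|X|>t$, then \eqref{eq:min} gives $\omega(X)>\omega/2$ and $\alpha(X)>\alpha/2$. So two such sets can be neither complete nor anti-complete to each other.
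\end{proof}

The first application of \eqref{eq:key} shows that no large set is very dense.

\begin{claim}\label{cl:dense}
Every set $S\subseteq V$ with $|S|\ge n/2$ contains a vertex $v$ with $|S\setminus N(v)|\ge n/9$.
\end{claim}

\begin{proof}
Suppose not. Choose a non-empty $T\subseteq S$ maximising $|T|/\omega(T)$. Then $T$ is tight and $|T|/\omega(T)\ge n/(2\omega)$. Choose $v\in T$ so that $A:=T\setminus N(v)$ is as large as possible. Note that $v\in A$ and $|A|<n/9$.

Every $u\in T\setminus A$ is adjacent to $v$, and so is anchored for $A$. By the choice of $v$,
\[
\sum_{u\in T\setminus A}s_A(u)\le\sum_{u\in T\setminus A}|A\setminus N(u)|\le\sum_{x\in A}|T\setminus N(x)|\le|A|^2 .
\]
Adding the vertices of $A$ gives $\sum_{u\in T}s_A(u)\le2|A|^2$. By concavity of $z^{7/8}$, and since $|T|\le n$,
\[
\sum_{u\in T}s_A(u)^{7/8}\le n^{1/8}\bigl(2|A|^2\bigr)^{7/8}\le 2n^{1/8}|A|^{7/4}.
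\]
So \eqref{eq:key} yields $\frac{n}{2\omega}|A|\le\frac{16}{7}\,\alpha\, n^{1/8}|A|^{7/4}$. As $\alpha\omega<n^{1/8}$, this rearranges to $(|A|/n)^{3/4}>7/32$. But $(|A|/n)^{3/4}<9^{-3/4}=1/\sqrt{27}<1/5<7/32$, a contradiction.
\end{proof}

We now find a non-neighbourhood that is neither very small nor very large. For $Z\subseteq V$, let $M(Z)$ be the set of vertices outside $Z$ with no neighbour in $Z$. Choose $Z$, possibly empty, maximal subject to $|M(Z)|\ge n/2$. Let $v$ be the vertex given by Claim~\ref{cl:dense} for $S=M(Z)$, and put
\[
B=M(Z)\setminus N(v)=M(Z\cup\{v\})\cup\{v\}.
\]
The choice of $v$ and the maximality of $Z$ give $n/9\le|B|<n/2+1<n/2+t$. No vertex of $Z\cup\{v\}$ has a neighbour in $B$, and every vertex outside $B\cup Z$ has a neighbour in $Z\cup\{v\}$. Hence every vertex outside $B\cup Z$ is anchored for every subset of $B$.

Let $A$ be a minimal module of $B$ subject to $|A|>t$. This exists, since $B$ is a module of itself. By Claim~\ref{cl:pure}, at most $t$ vertices of $V\setminus A$ are complete to $A$, and at most $t$ have no neighbour in $A$. Every vertex of $B\setminus A$ is of one of these two kinds, so
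\[
|A|\ge|B|-2t\ge\frac n9-\frac{n}{128}>\frac n{16}.
\]

Consider a vertex $u\notin B$ with a neighbour in $A$. It does not lie in $Z$, so it is anchored for $A$. By Lemma~\ref{lem:module}, the components of $A\setminus N(u)$ are modules of $A$, and therefore of $B$. They are proper subsets of $A$, so the minimality of $A$ gives $s_A(u)\le t$.

Every other vertex $u$ lies in $B$ or has no neighbour in $A$. There are at most $|B|+t<\frac{65}{128}n$ such vertices, and each has $s_A(u)\le|A|$. Since $t^{7/8}=n^{7/8}/128$, applying \eqref{eq:key} with $T=V$ gives
\[
\frac n\omega\,|A|\le\frac87\,\alpha\left(\frac{65}{128}\,n\,|A|^{7/8}+n\cdot\frac{n^{7/8}}{128}\right).
\]
Finally, using $\alpha\omega<n^{1/8}$ and $n/|A|<16$, we conclude that
\[
\frac78<\frac{65}{128}\left(\frac{n}{|A|}\right)^{1/8}+\frac{1}{128}\cdot\frac{n}{|A|}<\frac{65\sqrt2}{128}+\frac18<\frac34+\frac18 .
\]
This contradiction proves the theorem.
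\end{proof}

\section{Concluding remarks}

Blanco and Buci\'c extend Theorem~\ref{thm:BB} to the graphs built by substitution from $P_5$ and from graphs satisfying Conjecture~\ref{conj:EH}. Theorem~\ref{thm:main} and the substitution theorem \cite{APS} give a polynomial bound for all of these. Our argument does not recover the results of \cite{NSS5,HZZ,Npaths} on longer paths, since Lemma~\ref{lem:module} fails as soon as an induced $P_5$ is allowed.

We chose the exponent in Theorem~\ref{thm:main} to keep the arithmetic simple. For an upper bound, Kim \cite{Kim} showed that there are triangle-free graphs on $\Omega(m^2/\log m)$ vertices with no independent set of size $m$. The complement of such a graph is $P_5$-free, because $P_5$ contains three independent vertices. A disjoint union of $\lfloor m/2\rfloor$ of these complements is then a $P_5$-free graph $G$ on $\Omega(m^3/\log m)$ vertices with $\hom(G)\le m$. So the best exponent in Conjecture~\ref{conj:EH} for $P_5$ lies between $1/16$ and $1/3$.

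\begin{prob}
Determine the largest $c$ such that every $P_5$-free graph $G$ on $n$ vertices has $\hom(G)\ge n^{c-o(1)}$.
\end{prob}

\end{document}
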